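\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\inside}{\mathsf{inside}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ext}{ext}

\title{A Simple Construction of the Free Space of Spider Robots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spider robot is stable at a point of the plane when that point lies in the convex hull of the footholds within distance $R$ of it. Boissonnat, Devillers and Lazard computed the set $\F$ of all such points, for polygonal foothold regions with $n$ edges, in $O(|\A|\alpha_8(n)\log n)$ time and $O(|\A|\alpha_8(n))$ space. Here $\A$ is the arrangement of the curves at distance $R$ from the edges, and $\alpha_8$ is a Davenport--Schinzel factor. We give a short proof of their theorem which also removes that factor: for point or polygonal footholds, $\F$ has size $O(|\A|)$ and can be computed in $O(|\A|\log n)$ time and $O(|\A|)$ space. The proof draws a constant number of segments and circles near each vertex and each edge. In every cell of the resulting arrangement, a constant number of footholds decide stability.
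\end{abstract}

\section{Introduction}

A legged robot can stand only where it finds enough support, so planning its motion begins with finding the positions where it can stand. The \emph{spider robot} is the basic model for this question. Its body is a point of the plane, its legs can take any length up to $R$, and its feet must rest in a given set $\Sf$ of \emph{footholds}. A foothold is \emph{accessible} from a placement $P$ of the body if it is within distance $R$ of $P$. The placement is \emph{stable} if it belongs to the convex hull of the accessible footholds. The stable placements form the \emph{free space} $\F$.

Boissonnat, Devillers, Donati and Preparata~\cite{BDDP} treated $n$ point footholds. With $\A$ the arrangement of the circles of radius $R$ around them, they proved that $\F$ has size $O(|\A|)$, and $\Theta(n^2)$ in the worst case. They computed it in $O(|\A|\log n)$ time by maintaining convex hulls off-line. Boissonnat, Devillers and Lazard~\cite{BDL} gave a second algorithm for points, with the same running time and $O(|\A|\alpha(n))$ space, where $\alpha$ is the inverse Ackermann function. Their main theorem extends it to disjoint polygons with $n$ edges, under four nondegeneracy hypotheses. The bounds become $O(|\A|\alpha_8(n)\log n)$ time and $O(|\A|\alpha_8(n))$ space, where $n\alpha_8(n)$ is the maximum length of a Davenport--Schinzel sequence of order $8$ on $n$ symbols. They asked whether the factor $\alpha_8(n)$ is needed in the bound on the size of $\F$.

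The proof in~\cite{BDL} is the only one we know for polygons. It passes to the three-dimensional configuration space of a half-disk and finds one part of $\partial\F$ from envelopes of curves on tori and cylinders; for polygons, that analysis is given in a separate report. It finds the other part with the ladder algorithm of Sifrony and Sharir~\cite{SS} and a case analysis of the contacts of the ladder.

The proof given here stays in the plane and needs no envelopes, ladder algorithm or dynamic convex hulls. We split the footholds into clusters of diameter at most $R$. Because a circular sector of angle $\pi/3$ has diameter equal to its radius, the tangents from $P$ to the accessible part of a cluster change only on the circles of $\A$ and on at most twelve radii of each circle. A plain divide-and-conquer then finds the tangents for all the cells. For polygons, it is enough to add the edges and four translates of each. The resulting bounds imply both theorems of~\cite{BDL} and answer their question.

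Several ingredients are borrowed. Working cell by cell in an arrangement is the approach of~\cite{BDDP}, and retracting the legs to the boundaries of the polygons comes from~\cite{BDL}. Counting pairs of nearby features follows~\cite{SS}, and grid clustering is standard in fixed-radius problems~\cite{BSW}. The property of the angle $\pi/3$ is familiar from work on minimum spanning trees~\cite{Yao}. The fact that a point has few wide empty wedges appears in the study of unoriented $\Theta$-maxima~\cite{Avis}; see also~\cite{MO}. Our recursion uses the greedy cut of~\cite{SG}.

Section~\ref{s:notation} fixes notations, and Section~\ref{s:extreme} reduces a group of footholds to two of its members. Section~\ref{s:points} computes $\F$ for point footholds, and Section~\ref{s:polygons} adds what is needed for polygons.

\section{Notations and previous results}\label{s:notation}

We write $D(P)$ and $C(P)$ for the closed disk and the circle of radius $R$ centered at $P$, and $\CH$ for the convex hull. Thus
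\[
\F=\{P : P\in\CH(\Sf\cap D(P))\}.
\]
A \emph{corner} is a point foothold or a vertex of a polygon, and a \emph{wall} is an edge without its endpoints. Corners and walls are the \emph{sites}. There are $O(n)$ of them, and they are pairwise disjoint. For a site $s$, let $N(s)$ be the compact convex set of points at distance at most $R$ from the closure of $s$. Two distinct sites $s,t$ are \emph{close} if $N(s)$ meets $N(t)$. For a set $X$ of sites, $p(X)$ is the number of close pairs in $X$. We put
\[
K(X)=|X|+p(X),
\]
and write $K$ for the value on the set of all sites. Clearly $K=O(n^2)$.

Each $N(s)$ contains a disk of radius $R$ and lies in a strip of width $2R$, so it cannot lie in the interior of another $N(t)$. Hence $s$ and $t$ are close exactly when $\partial N(s)$ meets $\partial N(t)$. The arrangement $\A$ is formed by the curves $\partial N(s)$ of the $n$ points, or of the $n$ edges. An edge contains three sites, and therefore
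\[
K=O(|\A|).
\]
Here a vertex of $\A$ counts once for each pair of curves through it. This convention matters only when many curves are concurrent. It is implicit in~\cite{BDL}, whose algorithms examine every pair of curves of $\A$ that meet.

The \emph{cells} of an arrangement of points, closed segments and circles are its vertices, open edges and open faces. The given points and the endpoints of the given segments count as vertices. Every cell is connected, and every given object is a union of cells. We use two standard tools.

\begin{itemize}
\item \emph{Plane sweep}~\cite{BO,BCKO}. Given $m$ points, segments and circles, $k$ pairs of which meet, one can compute these pairs, the arrangement and its vertical decomposition in $O((m+k)\log m)$ time and $O(m+k)$ space. The sweep locates $q$ query points in $O(q\log(m+q))$ additional time and $O(q)$ additional space. The decomposition cuts the cells into $O(m+k)$ \emph{elementary cells}: points, arcs, and trapezoids with possibly circular top and bottom.

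\item \emph{Cylindrical decomposition}~\cite{Collins}. Given a subset of the plane defined by a first-order formula over the reals of bounded size and degree, one can decompose the plane, in constant time, into $O(1)$ points, algebraic arcs and regions, each contained in the set or disjoint from it.
\end{itemize}

\subsection*{General position and model of computation}

We make no general position assumption. As in~\cite{BDL}, we work on a real RAM, where operations on algebraic curves of bounded degree take constant time.

\section{From accessible footholds to extreme footholds}\label{s:extreme}

Stability depends only on the directions in which the accessible footholds are seen. Let $\cone(P,T)$ be the convex cone with apex $P$ spanned by $T$.

\begin{lemma}\label{l:cone}
If $P\notin T$ and $W\subseteq T\subseteq\cone(P,W)$, then $P\in\CH(T)$ if and only if $P\in\CH(W)$.
\end{lemma}

\begin{proof}
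Take $P$ as the origin, and suppose that $\sum\lambda_ix_i=0$ with $\lambda_i>0$ and $x_i\in T$. Each $x_i$ is a nonnegative combination of points of $W$, with a positive coefficient since $x_i\ne0$. Substituting and normalizing gives $0\in\CH(W)$. The converse is immediate.
\end{proof}

\begin{definition}
Let $T$ be finite. If $P\in\CH(T)$, let $\ext(P,T)$ be the symbol $\inside$. If $T$ is empty, let $\ext(P,T)$ be empty. Otherwise $\cone(P,T)$ is a wedge of angle less than $\pi$, possibly a single ray, and $\ext(P,T)$ consists of the point of $T$ nearest to $P$ on each bounding ray.
\end{definition}

\begin{lemma}\label{l:merge}
Let $T=T_1\cup\dots\cup T_k$ be finite. If some $\ext(P,T_j)$ is $\inside$, then so is $\ext(P,T)$. Otherwise $\ext(P,T)=\ext(P,W)$, where $W=\bigcup_j\ext(P,T_j)$.
\end{lemma}

\begin{proof}
The first claim is clear. In the second case $P\notin T$, and $W$ spans the same cone as $T$. By Lemma~\ref{l:cone}, either both values are $\inside$ or neither is. If neither is, take $x\in\ext(P,T)$, say $x\in T_j$. The ray from $P$ through $x$ also bounds the smaller wedge $\cone(P,T_j)$, and $x$ is the nearest point of $T_j$ on it. Hence $x\in W$, and the claim follows.
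\end{proof}

\section{Computation of $\F$}\label{s:points}

In this section, $\Sf$ consists of $n$ points. Sort their abscissae and cover them greedily, from left to right, by disjoint intervals of the form $[t,t+R/2)$. Do the same for the ordinates. The corners lying in a product of two such intervals form a \emph{cluster}. A cluster has diameter at most $R$, and a disk $D(P)$ meets at most $25$ clusters. The clusters are computed once, in $O(n\log n)$ time.

For a set $X$ of corners, the \emph{summary} $\Sigma_X(P)$ records $\ext(P,G\cap X\cap D(P))$ for each cluster $G$ for which this intersection is nonempty. It has constant size. By Lemma~\ref{l:merge}, the summary for $X=\Sf$ decides whether $P$ is stable. We first find an arrangement on whose cells the summary is constant (Section~\ref{ss:spokes}), then compute the summaries (Section~\ref{ss:summaries}), and finally deduce $\F$ (Section~\ref{ss:construct}).

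\subsection{Properties of the spokes}\label{ss:spokes}

\begin{definition}
Let $a$ and $b$ be distinct points of $G\cap X$, where $G$ is a cluster. Suppose that the ray from $b$ through $a$ is a side of an open wedge with apex $b$ and angle $\pi/3$ that contains no point of $G\cap X$. The initial segment of length $R$ of this ray is then called a \emph{spoke} of $b$.
\end{definition}

Among the angles between consecutive rays from $b$ to the other points of $G\cap X$, at most six are at least $\pi/3$. So $b$ has at most twelve spokes. They are found by sorting these points, all of which are close to $b$, by angle around $b$.

The next lemma is the key to the construction. When a convex hull is a segment, we regard that segment as its only edge.

\begin{lemma}\label{l:spoke}
Let $T=G\cap X\cap D(P)$. If $P$ lies on the line $\ell$ supporting an edge of $\CH(T)$, then $P$ lies on a spoke contained in $\ell$.
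\end{lemma}

\begin{proof}
Name the endpoints $a,b$ of the edge so that $\|Pa\|\le\|Pb\|$. Then $P$ lies on the ray from $b$ through $a$, and $\|Pb\|\le R$. One of the open half-planes bounded by $\ell$ contains no point of $T$. Let $V$ be the open wedge in that half-plane with apex $b$, angle $\pi/3$, and this ray as a side.

The closure of the sector $V\cap D(b)$ contains $P$ and has diameter $R$, so it lies in $D(P)$. Since $G\subseteq D(b)$, any point of $G\cap X$ in $V$ would belong to $D(P)$, and hence to $T$. Thus $V$ contains no such point, and the ray carries a spoke, which contains $P$.
\end{proof}

We say that a corner $b\in X$ \emph{owns} the point $b$, the circle $C(b)$ and its spokes. Let $\B(X)$ be the arrangement of all the objects owned by the sites of $X$.

\begin{proposition}\label{p:constant}
The summary $\Sigma_X$ is constant on each cell $\sigma$ of $\B(X)$.
\end{proposition}

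\begin{proof}
Fix a cluster $G$. The cell $\sigma$ lies inside, on, or outside each circle $C(b)$, so $T=G\cap X\cap D(P)$ is the same for all $P\in\sigma$. Assume that $T$ is nonempty, and let $\ell$ support an edge of $\CH(T)$. If $\sigma$ meets $\ell$, then by Lemma~\ref{l:spoke} it meets a spoke contained in $\ell$, and is therefore contained in that spoke. Hence $\sigma$ lies either in $\ell$ or strictly on one side of it.

Suppose that $\CH(T)$ has interior points. The set of its edges that have $P$ strictly on their outer side is then the same for all $P\in\sigma$. If this set is empty, $\ext(P,T)$ is $\inside$. Otherwise it is a chain, whose two ends form $\ext(P,T)$.

Suppose now that $\CH(T)$ is a segment. Its endpoints are vertices of $\B(X)$. So $\sigma$ lies off its line, or in the segment, or in one of the two remaining rays. Accordingly, $\ext(P,T)$ is the pair of endpoints, or $\inside$, or the endpoint of that ray. Finally, if $T$ is a single point, then $\sigma$ equals that point or avoids it.
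\end{proof}

\subsection{Computation of the summaries}\label{ss:summaries}

The algorithm rests on the following three properties of every set $X$ of sites. They will also hold for polygons.

\begin{itemize}
\item[(a)] Each $s\in X$ owns $O(1)$ points, segments and circles, which lie in $N(s)$ and cover $\partial N(s)$. All these objects can be found in $O(K(X)\log n)$ time.
\item[(b)] $\Sigma_X$ is constant on each cell of $\B(X)$.
\item[(c)] $\Sigma_X(P)$ has constant size and depends only on the sites $s\in X$ with $P\in N(s)$. Given $P$, it can be computed in constant time if $|X|=1$, and also from $\Sigma_Y(P)$ and $\Sigma_Z(P)$ if $X=Y\cup Z$.
\end{itemize}

Properties (a) and (b) were established above. For (c), apply Lemma~\ref{l:merge} in each cluster.

\begin{proposition}\label{p:compute}
The arrangement $\B(X)$ and the summaries of all its cells can be computed in $O(K(X)\log n)$ time and $O(K(X))$ space.
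\end{proposition}

\begin{proof}
By (a), two distinct sites own objects that meet if and only if they are close. One sweep therefore gives $\B(X)$ and the close pairs within the stated bounds. If $p(X)=0$, the sets $N(s)$ are disjoint, and we label the $O(1)$ cells in each of them directly. The remaining face has an empty summary.

Otherwise, let $X_0$ be the set of sites that are in no close pair. Take the other sites one at a time, and put each into whichever of two sets $X_1,X_2$ currently holds fewer sites close to it, breaking ties arbitrarily. Then
\[
p(X_0)=0,\qquad p(X_1)+p(X_2)\le\tfrac12\,p(X),\qquad |X_1|+|X_2|\le 2\,p(X).
\]
Treat $X_0$ directly, and $X_1$ and $X_2$ recursively. Choose a point $P$ in each cell of $\B(X)$, and locate these points in $\B(X_0)$, $\B(X_1)$ and $\B(X_2)$ by three sweeps. By (c), this gives $\Sigma_X(P)$, which by (b) is the summary of the whole cell.

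Apart from the two recursive calls, this takes $O(K(X)\log n)$ time and $O(K(X))$ space. The calls at depth $d\ge1$ involve, in total, at most $2^{-d}p(X)$ close pairs and $2^{2-d}p(X)$ sites. Summing over $d$ gives the result.
\end{proof}

\subsection{Construction of $\F$}\label{ss:construct}

\begin{theorem}\label{t:points}
For $n$ point footholds, $\F$ has size $O(|\A|)$ and can be computed in $O(|\A|\log n)$ time and $O(|\A|)$ space.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{p:compute} to all the sites, and cut the arrangement into $O(K)$ elementary cells. Let $\tau$ be one of them. If its summary has an entry $\inside$, then $\tau\subseteq\F$. Otherwise the summary lists a set $W$ of at most $50$ points, and $\F\cap\tau=\CH(W)\cap\tau$ by Lemma~\ref{l:merge}. In constant time, we split $\tau$ into $O(1)$ parts, each contained in $\F$ or disjoint from it.

To assemble these parts, sort the new vertices along the curves and vertical segments that carry them, and sort the arcs around each vertex. In $O(K\log n)$ time, we get a planar subdivision of size $O(K)$ whose vertices, edges and faces are marked as in or out of $\F$. Erasing the edges and vertices that are not on $\partial\F$ leaves the boundary representation of $\F$. Since $K=O(|\A|)$, the theorem follows.
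\end{proof}

\section{Generalization to polygonal foothold regions}\label{s:polygons}

\subsection{Preliminaries}

Now let $\Sf$ be a union of pairwise disjoint closed polygonal regions with $n$ edges in total. A region may have holes, and it may degenerate to a segment or a point, counted as one edge. The \emph{contacts} of $P$ are the corners in $D(P)$ and the points where walls meet $C(P)$. They are finitely many.

\begin{lemma}\label{l:contacts}
Every point of $\Sf$ is stable. A point $P\notin\Sf$ is stable if and only if it lies in the convex hull of its contacts.
\end{lemma}

\begin{proof}
The first claim is clear. Let $P\notin\Sf$ and $x\in\Sf\cap D(P)$. The segment $Px$ meets a closed edge of $\Sf$ at a point $x'\ne P$. The part of that edge in $D(P)$ is a segment, possibly a point, whose ends are contacts. So $x'$, and hence $x$, lies in the cone with apex $P$ spanned by the contacts. Now apply Lemma~\ref{l:cone}.
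\end{proof}

We group the corner contacts by cluster, as before. The wall contacts form two more groups, according to whether their polar angle around $P$ is in $[0,\pi)$ or in $[\pi,2\pi)$. Each of these two groups spans an angle less than $\pi$, so its value of $\ext$ consists of its first and last members in angular order.

Wall contacts move with $P$, so we refer to them by name. Let $e$ be a wall with closure $\bar e$ and unit normal $\nu$. Cut the circle of radius $R$ around the origin at the points $\pm R\nu$ and $(\pm R,0)$. This partitions it into at most four points and four open arcs, the \emph{pieces} for $e$. The closure $\bar\gamma$ of a piece $\gamma$ meets each line parallel to $e$ at most once. Thus $e$ has at most one point in $P+\gamma$, and we name this contact $(e,\gamma)$. Every wall contact has exactly one name, and its name determines its group.

For a set $X$ of sites, the summary $\Sigma_X(P)$ now records the value of $\ext$ for each nonempty group of contacts on the sites of $X$, with wall contacts given by name. There are at most $27$ such groups.

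\subsection{Properties of the wall contacts}

Corners own the same objects as before. A wall $e$ owns the segment $\bar e$, its translates $\bar e-y$ for the at most four cut points $y$, and the circles of radius $R$ around its two endpoints. Again, $\B(X)$ is the arrangement of the objects owned by the sites of $X$.

\begin{lemma}\label{l:walls}
Let $e\in X$ be a wall, $\gamma$ a piece for $e$, and $\sigma$ a cell of $\B(X)$. Either the contact $(e,\gamma)$ exists for no $P\in\sigma$, or it exists for all $P\in\sigma$ and varies continuously with $P$.
\end{lemma}

\begin{proof}
The contact exists exactly when $P$ belongs to $Q=\{x-y : x\in e,\ y\in\gamma\}$. No chord of $\bar\gamma$ is parallel to $e$, so the map $(x,y)\mapsto x-y$ is injective on the compact set $\bar e\times\bar\gamma$. Its inverse is therefore continuous. It remains to show that $Q$ is a union of cells.

If $\gamma$ is a point, $Q$ is an owned segment without its endpoints, and the claim is clear. If $\gamma$ is an arc, $Q$ is the interior of a curved parallelogram. Two of its sides are owned translates of $\bar e$. The other two are arcs of owned circles, joining endpoints of these translates. So $\partial Q$ is a union of cells. Every other cell, being connected, lies in $Q$ or avoids it.
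\end{proof}

\begin{proposition}\label{p:walls}
Properties {\upshape(a)}, {\upshape(b)} and {\upshape(c)} hold for every set $X$ of corners and walls.
\end{proposition}

\begin{proof}
Property (a) is immediate from the list of owned objects. For (c), evaluate the names at $P$ and apply Lemma~\ref{l:merge} in each group.

For (b), let $\sigma$ be a cell. The objects owned by the walls only refine the arrangement defined by the corners, so the entries for the clusters are constant on $\sigma$ by Proposition~\ref{p:constant}. By Lemma~\ref{l:walls}, each group of wall contacts has a fixed set of names on $\sigma$, and their polar angles vary continuously. Two of these angles never coincide, since distinct walls are disjoint and so are distinct pieces for the same wall. As $\sigma$ is connected, the angular order is constant on it. In particular, so are the first and last names.
\end{proof}

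\subsection{Construction of $\F$}

\begin{theorem}\label{t:polygons}
For pairwise disjoint polygonal foothold regions with $n$ edges in total, $\F$ has size $O(|\A|)$ and can be computed in $O(|\A|\log n)$ time and $O(|\A|)$ space.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:walls}, Proposition~\ref{p:compute} applies to the set of all sites. It gives $O(K)$ elementary cells $\tau$ with their summaries. Since $\partial\Sf$ is a union of cells, each $\tau$ lies in $\Sf$ or avoids it. We decide which by locating one point of each $\tau$ among the polygons, in a single sweep.

If $\tau\subseteq\Sf$, or if its summary has an entry $\inside$, then $\tau\subseteq\F$. Otherwise the summary lists contacts $w_1(P),\dots,w_k(P)$ with $k\le54$, and Lemmas~\ref{l:contacts} and~\ref{l:merge} give
\[
\F\cap\tau=\bigl\{P\in\tau : P\in\CH(w_1(P),\dots,w_k(P))\bigr\}.
\]
Each $w_i(P)$ is either a fixed corner or the point $e\cap(P+\gamma)$ for a fixed pair $(e,\gamma)$. The right-hand side is thus defined by a formula of bounded size and degree. In constant time, we split $\tau$ into $O(1)$ parts, each contained in $\F$ or disjoint from it. We assemble the parts as in the proof of Theorem~\ref{t:points}. The total cost is $O(K\log n)$ time and $O(K)$ space, and $K=O(|\A|)$.
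\end{proof}

\begin{remark}
The new arcs have a simple description. By continuity, a point $P$ of $\partial\F$ inside a trapezoid lies on a segment $w_i(P)w_j(P)$. This places $P$ on a line if both contacts are corners, on a conchoid if exactly one is, and on an ellipse if neither is; the last two curves may degenerate. These are the curves traced by the midpoint of the ladder in~\cite{BDL}.
\end{remark}

\section{Conclusion}

Theorems~\ref{t:points} and~\ref{t:polygons} compute the free space of the spider robot by one deterministic algorithm, in $O(|\A|\log n)=O(n^2\log n)$ time and $O(|\A|)=O(n^2)$ space. For points, they recover the time and size bounds of~\cite{BDDP}. For polygons, they remove the factor $\alpha_8(n)$ from the time, space and size bounds of~\cite{BDL}, and they do not need the four nondegeneracy hypotheses. The size bound matches the worst-case lower bound of~\cite{BDDP}. We do not know whether the logarithmic factor in the worst-case running time can be removed as well.

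\begin{thebibliography}{99}

\bibitem{Avis}
D.~Avis, B.~Beresford-Smith, L.~Devroye, H.~ElGindy, E.~Gu\'evremont, F.~Hurtado and B.~Zhu,
\emph{Unoriented $\Theta$-maxima in the plane: complexity and algorithms},
SIAM J. Comput. 28 (1998), 278--296.

\bibitem{BO}
J.~L. Bentley and T.~A. Ottmann,
\emph{Algorithms for reporting and counting geometric intersections},
IEEE Trans. Comput. C-28 (1979), 643--647.

\bibitem{BSW}
J.~L. Bentley, D.~F. Stanat and E.~H. Williams,
\emph{The complexity of finding fixed-radius near neighbors},
Inform. Process. Lett. 6 (1977), 209--212.

\bibitem{BCKO}
M.~de Berg, O.~Cheong, M.~van Kreveld and M.~Overmars,
\emph{Computational Geometry: Algorithms and Applications}, 3rd ed., Springer, 2008.

\bibitem{BDDP}
J.-D. Boissonnat, O.~Devillers, L.~Donati and F.~P. Preparata,
\emph{Motion planning of legged robots: the spider robot problem},
Internat. J. Comput. Geom. Appl. 5 (1995), 3--20.

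\bibitem{BDL}
J.-D. Boissonnat, O.~Devillers and S.~Lazard,
\emph{Motion planning of legged robots},
SIAM J. Comput. 30 (2000), 218--246; arXiv:cs/9909006.

\bibitem{Collins}
G.~E. Collins,
\emph{Quantifier elimination for real closed fields by cylindrical algebraic decomposition},
in Automata Theory and Formal Languages, Lecture Notes in Comput. Sci. 33, Springer, 1975, 134--183.

\bibitem{MO}
D.~Matijevi\'c and R.~Osbild,
\emph{Finding the $\Theta$-guarded region}, arXiv:0806.2090, 2008.

\bibitem{SG}
S.~Sahni and T.~Gonzalez,
\emph{P-complete approximation problems},
J. ACM 23 (1976), 555--565.

\bibitem{SS}
S.~Sifrony and M.~Sharir,
\emph{A new efficient motion-planning algorithm for a rod in two-dimensional polygonal space},
Algorithmica 2 (1987), 367--402.

\bibitem{Yao}
A.~C. Yao,
\emph{On constructing minimum spanning trees in $k$-dimensional spaces and related problems},
SIAM J. Comput. 11 (1982), 721--736.

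\end{thebibliography}

\end{document}
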